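\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\DInd}{D-Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\kr}{\mathfrak{r}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{K\!K}
\newcommand{\cl}{\mathsf{c}}
\newcommand{\hcl}{\hat{\mathsf{c}}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
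\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A direct proof that quantisation commutes with reduction
for induced presymplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochs expressed the $\Spin^c$-quantisation of a presymplectic manifold
$G\times_K N$, a class in the $K$-theory of the reduced $C^*$-algebra of the
semisimple group $G$, in terms of quantisations of reduced spaces. We give a
direct proof of his theorem. The passage from $K$ to $G$ is one rotation of a
Kasparov cycle, which removes everything except the harmonic spinors on $N$.
It needs no induction map in $K$-homology, no Kasparov product and no form of
the Connes--Kasparov conjecture. The compact case, which earlier proofs quote,
is derived from the Lichnerowicz formula and the harmonic oscillator, singular
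values included.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Quantisation and reduction}

Guillemin and Sternberg \cite{GS} conjectured that the multiplicities in the
quantisation of a compact Hamiltonian manifold are the quantisations of its
reduced spaces. Proofs were given in \cite{Meinrenken, ParadanRR, TZ}, among
other places, and Paradan \cite{Paradan} proved the version for
$\Spin^c$-quantisation. For a proper, cocompact action of a noncompact group
$G$, Landsman \cite{Landsman} replaced the equivariant index by the analytic
assembly map \cite{BCH}, so that the quantisation is a class
\[
Q_G(M,\omega)=\mu_M^G[D_M]\in K_*(C^*_r(G)).
\]
Hochs \cite[Theorem 2.1]{Hochs} computed this class for semisimple $G$ and
$M=G\times_K N$, with $K$ maximal compact and $N$ a compact Hamiltonian
$K$-manifold. He combined Paradan's theorem with the identity
\begin{equation}\label{eq intro}
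Q_G(G\times_K N)=\DInd_K^G\bigl(Q_K(N)\bigr),
\end{equation}
in which $\DInd_K^G$ is Dirac induction.

The proof of \eqref{eq intro} in \cite{HochsDS, Hochs} has three parts. One
builds a map $K_*^K(N)\to K_*^G(M)$ from a Kasparov product, a restriction and
a quotient. One shows that the assembly map is compatible with this map. And
one computes the image of the Dirac class of $N$. In \cite{Hochs}, an extra
spinor factor is then cancelled, using that $K_*(C^*_r(G))$ has no torsion.
Guo, Mathai and Wang \cite{GMW} shortened the second part, and Hochs and Wang
\cite[Section 5.3]{HW} reduced it to naturality for the map from $N$ to a
point. Theirs is the simplest earlier proof we know of. To obtain
\eqref{eq intro} from it, one still needs the first and third parts.

\subsection{The present proof}

We use none of the three parts. Let $\gamma$ be the grading on the spinors on
$N$. Away from the kernel of $D_N$, the operator $i\gamma\sgn(D_N)$ is an
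involution, and it anticommutes with $D_M$. Rotating towards it makes that
summand of the assembly cycle degenerate. What remains is, by definition, the
right hand side of \eqref{eq intro}. The argument contains no estimate, and is
the same for both parities of $\dim G/K$. Its model is the proof of
multiplicativity of the index by Atiyah and Singer \cite{AS}. The splitting of
$D_M$ that it uses comes from \cite{HochsDS}; see also \cite{PPST}.

If Paradan's theorem is taken as known, as it is in \cite{Hochs}, the whole
proof consists of Sections \ref{sec ind} and \ref{sec proof}. So that no
result on quantisation and reduction has to be assumed, we also prove the
required case of that theorem, in Section \ref{sec cpt}. There we use the
Witten-type deformation of Tian and Zhang \cite{TZ}, applied to
$\Spin^c$-manifolds by Hochs and Song \cite{HS}. We pass to a maximal torus by
a Bott element, as Loizides and Song \cite{LS} do for loop groups. Lemma
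\ref{lem ineq} is a form of the positivity statements in \cite{Paradan, PV}.
The saving is in the analysis. An integration by parts replaces the study of
the critical sets, and an invertible $2\times 2$ matrix of operators, a device
from relative index theory (compare \cite{Bunke}), identifies the index with
that of the reduced space. Neither localisation formulas for transversally
elliptic symbols nor Bismut--Lebeau estimates are needed.

\subsection*{Notation}

An element $X$ of a Lie algebra acting on $N$ induces the vector field
$X_N(n)=\frac{d}{ds}\big|_{0}\exp(sX)n$, and the operator $\LL_X$ on sections
of equivariant bundles. Weights are real: $\exp X$ acts on $\C_\mu$ by
$e^{i\ip{\mu}{X}}$. Factors $2\pi$ are absorbed into two-forms. Clifford
multiplication satisfies $\cl(u)^2=-|u|^2$, and $\hot$ is the graded tensor
product. Exterior algebras are over $\C$ and graded by parity, with
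$\cl(u)=(u\wedge)-(u\wedge)^*$.

\section{Results}

\subsection{The main result}

Let $G$ be a connected semisimple Lie group with finite centre (see Remark
\ref{rem conn} for disconnected groups). Fix a Cartan decomposition
$\g=\kk\oplus\p$, with maximal compact subgroup $K$, and put $d=\dim\p$. As in
\cite{Hochs}, we pass to a double cover if necessary, so that $K$ acts on the
spinor module $\Delta_\p$ through $\Spin(\p)$. We regard $\kk^*$ as the
annihilator of $\p$, and identify it with $\kk$ by an invariant inner product.
Choose a maximal torus $T<K$ and positive roots, with half sum $\rho_c$. For
$\lambda$ in the set $\Lambda_+^*$ of dominant weights, $V_\lambda$ is the
irreducible representation of highest weight $\lambda$, and
\[
c(\lambda):=\DInd_K^G[V_\lambda]\in K_d(C^*_r(G)).
\]

A \emph{presymplectic form} on a manifold $N$ is a closed two-form $\nu$. An
action preserving it is \emph{pre-Hamiltonian} if there is an equivariant
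momentum map $\Phi$, that is, $d\ip{\Phi}{X}=-\iota_{X_N}\nu$. A
\emph{$\Spin^c$-prequantisation} is an equivariant $\Spin^c$-structure whose
determinant line bundle $L$ has an invariant Hermitian connection with
\begin{equation}\label{eq Kostant}
\nabla^2=2i\nu,\qquad \LL_X=-\nabla_{X_N}+2i\ip{\Phi}{X}.
\end{equation}

From now on, $(N,\nu,\Phi)$ is a compact, connected, $\Spin^c$-prequantised
Hamiltonian $K$-manifold, so $\nu$ is symplectic. Put $M=G\times_K N$, and let
$\omega$ be the $G$-invariant two-form given on $T_{[e,n]}M=\p\oplus T_nN$ by
\begin{equation}\label{eq omega}
\omega(X+u,X'+u')=\nu(u,u')-\ip{\Phi(n)}{[X,X']}.
\end{equation}

\begin{theorem}[Quantisation commutes with reduction; Hochs]\label{thm main}
The form $\omega$ is presymplectic, and the action of $G$ on $(M,\omega)$ is
pre-Hamiltonian and $\Spin^c$-prequantisable. If $\Phi(N)$ meets the open
positive Weyl chamber, then
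\[
\boxed{\;Q_G(M,\omega)=\sum_{\lambda\in\Lambda_+^*}
Q(M_{\lambda+\rho_c},\omega_{\lambda+\rho_c})\,c(\lambda).\;}
\]
\end{theorem}

Here $M_\xi=\Phi_M^{-1}(\xi)/G_\xi$, for the momentum map $\Phi_M$ of Lemma
\ref{lem preq}. The points $\lambda+\rho_c$ need not be regular values.

\begin{remark}\label{rem conn}
The statement in \cite{Hochs} allows $G$ to be almost connected, while Section
4 of that paper takes it to be connected. The labelling by highest weights
presupposes the latter. For example, let $G=K=\mathrm{SU}(2)\times\Z_2$ and
$N=K\cdot\rho_c$. Twisting the spinors by the sign character changes $Q_G(M)$
from one irreducible representation of highest weight $0$ to the other, but
does not change $\nu$, $\Phi$ or $L$. The assertions that do not involve this
labelling, Lemma \ref{lem preq} and Theorem \ref{thm ind}, are proved below
for almost connected $G$. For disconnected $N$, the theorem and its hypothesis
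apply to each component.
\end{remark}

\subsection{Special cases}

The corollaries in \cite{Hochs} on the principal and discrete series follow by
inserting the known descriptions of the classes $c(\lambda)$, exactly as in
that paper. By \cite{CEN}, these classes form a basis of $K_d(C^*_r(G))$. This
makes the coefficients in Theorem \ref{thm main} unique, but it plays no part
in our proof.

\section{Dirac induction and reduction}

We recall the definitions of the two sides of the formula.

\subsection{Dirac induction}\label{sec DInd}

Let $G$ act properly, cocompactly and isometrically on a Riemannian manifold
$M$. Let $D$ be a symmetric, $G$-invariant operator of Dirac type on $M$, odd
for a grading if $\dim M$ is even. It is essentially self-adjoint on smooth
sections of compact support. Choose an odd normalising function $b$ whose
Fourier transform has compact support. Then $b(D)$ preserves the space $L^2_c$
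of compactly supported $L^2$-sections. Complete this space to a Hilbert
$C^*_r(G)$-module $\E$, using the inner product
\begin{equation}\label{eq inner}
\ip{u}{u'}(g)=(u,gu')_{L^2}.
\end{equation}
The operator $b(D)$ extends to $\E$, and the assembly map is defined by
\[
\mu_M^G[D]=[\E,b(D)]\in\KK_{\dim M}(\C,C^*_r(G))=K_{\dim M}(C^*_r(G)).
\]
This class depends only on the principal symbol of $D$. See
\cite[Section 3]{BCH} and \cite[Chapter 10]{HR}. For the Dirac operator of a
$\Spin^c$-prequantisation, it is $Q_G(M,\omega)$.

For a finite-dimensional representation $V$ of $K$, the class $\DInd_K^G[V]$
is given by the same construction on $G/K$, for the operator
\[
D^V=D_\p\otimes 1\quad\text{on }
\bigl(C_c^\infty(G)\otimes\Delta_\p\otimes V\bigr)^K,
\qquad D_\p:=\sum_{j=1}^d X_j\otimes\cl(X_j).
\]
Here the $X_j$ form an orthonormal basis of $\p$, and act as left invariant
vector fields.

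\subsection{Reduced spaces}\label{sec red}

Call a complex structure $J$ \emph{compatible} if $\nu(J\cdot,\cdot)$ is an
inner product. Given an invariant compatible $J$ on $TN$, the spinor bundle of
$N$ is $S=\Ext TN\otimes\tilde L$ for an equivariant line bundle $\tilde L$.
If $V^\pm$ are the even and odd parts of the kernel of its Dirac operator
$D_N$, then
\[
Q_K(N)=[V^+]-[V^-]\in R(K).
\]
These signs give $Q_K(K\cdot(\lambda+\rho_c))=[V_\lambda]$, as in
\cite{Hochs}. (The symplectic form of \cite{Paradan} is our $-\nu$.)

Suppose that $\Phi(N)$ meets the open chamber $\kt_+^\circ$. The principal
cross-section theorem \cite[Section 3]{LMTW} says that
$Y:=\Phi^{-1}(\kt_+^\circ)$ is a connected symplectic submanifold, with
momentum map $\Phi|_Y$ for $T$, and that $K\cdot Y$ is dense in $N$. Let
$\kt_1\subset\kt$ be spanned by the differences of elements of $\Phi(Y)$. Then
$X\in\kt$ acts trivially on $Y$ if and only if $X\perp\kt_1$.

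Let $\xi=\lambda+\rho_c$. If $\xi\in\Phi(N)$, choose a regular value $a$ of
$\Phi\colon Y\to\xi+\kt_1$ close to $\xi$; one may take $a=\xi$ if that value
is regular. If $\xi\notin\Phi(N)$, put $a=\xi$. Then $P:=\Phi^{-1}(a)$ is a
compact manifold, possibly empty, on which all stabilisers in $\kt$ equal
$\kt\cap\kt_1^\perp$. The quotient $N_a=P/T$ is a symplectic orbifold.

Let $H\subset TP$ be an invariant complement to the orbit directions, with an
invariant compatible complex structure. The bundle
\[
S_P=\Ext H\otimes\tilde L|_P\otimes\C_{-\lambda}
\]
descends to a spinor bundle on $N_a$. Let $D_P$ be an odd, symmetric,
invariant first order operator on $S_P$ whose symbol is Clifford
multiplication by the $H$-component. On invariant sections, it is a Dirac
operator on $N_a$. Following \cite[Section 2.4]{Paradan}, one defines
\[
Q(N_\xi):=\ind\bigl(D_P\text{ on }L^2(P,S_P)^T\bigr).
\]
The reduced spaces of $M$ are the same symplectic orbifolds (Lemma
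\ref{lem red}), and as in \cite{Hochs}, they are quantised by this rule.

\begin{theorem}[The compact case; Paradan]\label{thm cpt}
If $\Phi(N)$ meets $\kt_+^\circ$, then for every such $a$ close enough to
$\xi$, the multiplicity of $V_\lambda$ in $Q_K(N)$ is $Q(N_\xi)$.
\end{theorem}

In particular, $Q(N_\xi)$ does not depend on $a$. The proof is in Section
\ref{sec cpt}.

\section{Pre-Hamiltonian induction and quantisation}\label{sec ind}

\subsection{Pre-Hamiltonian induction}

Let $\gamma$ be the grading operator of $S$. The bundle
$TM=G\times_K(\p\oplus TN)$ has the spinor bundle
\begin{equation}\label{eq SM}
S_M=G\times_K(\Delta_\p\otimes S),\qquad
\cl(X+u)=\cl(X)\otimes\gamma+1\otimes\cl(u),
\end{equation}
with the product grading if $d$ is even. This is the $\Spin^c$-structure used
in \cite{HochsDS, Hochs}. Since $K$ acts on $\Delta_\p$ through $\Spin(\p)$,
its determinant line bundle is $L_M=G\times_K L$. The remaining data come from
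Sternberg's minimal coupling \cite{Sternberg}.

\begin{lemma}\label{lem preq}
The form $\omega$ is closed, $\Phi_M[g,n]:=\Ad^*(g)\Phi(n)$ is a momentum map,
and \eqref{eq SM} is a $\Spin^c$-prequantisation of $(M,\omega,\Phi_M)$.
\end{lemma}

\begin{proof}
On $G\times N$, consider the $G\times K$-invariant one-form
$\theta=\ip{\Phi}{g^{-1}dg}$, and the connection
$\nabla'=\nabla+2i\theta$ on the pullback of $L$. On the vector field
generated by $Z\in\kk$ under $k(g,n)=(gk^{-1},kn)$, the form $\theta$ takes
the value $-\ip{\Phi}{Z}$. By \eqref{eq Kostant}, the derivative $\nabla'$
along this field is $-\LL_Z$. Hence $\nabla'$ descends to $L_M$. Its curvature
is $2i(\nu+d\theta)$, and the Maurer--Cartan equation shows that
$\nu+d\theta$ is given by \eqref{eq omega} on $\p\oplus T_nN$. So it descends
to $\omega$, which is therefore closed.

On the vector field generated by $X\in\g$, the form $\theta$ takes the value
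$\ip{\Phi_M}{X}$. This gives the second equation in \eqref{eq Kostant} for
$L_M$. By invariance of $\theta$, it also gives
$\iota_{X_M}\omega=-d\ip{\Phi_M}{X}$.
\end{proof}

\begin{lemma}\label{lem red}
For $a\in\kt_+^\circ$, one has $\Phi_M^{-1}(a)=G_a\times_T\Phi^{-1}(a)$. The
map $n\mapsto[e,n]$ therefore identifies $N_a$ with $M_a$, together with their
stabilisers, reduced two-forms and line bundles.
\end{lemma}

\begin{proof}
For $X\in\p$, the operator $\ad^*X$ is diagonalisable over the reals, and
interchanges $\kk^*$ and $\p^*$. If $\exp(X)a\in\kk^*$, then
$\sinh(\ad^*X)a=0$, so $(\ad^*X)a=0$. Since $G=K\exp\p$, it follows that
$G\cdot a\cap\kk^*=K\cdot a$. Every point of $\Phi_M^{-1}(a)$ thus has a
representative $(g,n)$ with $\Phi(n)=a$ and $g\in G_a$, unique up to $K_a=T$.
Finally, $\omega$ and $L_M$ restrict to $\nu$ and $L$ on $N$.
\end{proof}

\subsection{Quantisation commutes with induction}

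\begin{theorem}[Quantisation commutes with induction]\label{thm ind}
One has
\[
Q_G(M,\omega)=\DInd_K^G\bigl(Q_K(N)\bigr).
\]
\end{theorem}

\begin{proof}
Sections of $S_M$ are $K$-equivariant functions on $G$ with values in
$\Delta_\p\otimes\Gamma(N,S)$. The operator
\[
D_M=D_\p\otimes\gamma+1\otimes D_N
\]
is $G$-invariant, and symmetric because $G$ is unimodular. Its symbol is
\eqref{eq SM}. So $Q_G(M,\omega)=[\E,F]$, with $F=b(D_M)$.

On $L^2(N,S)$, let $\Pi$ be the projection onto $\ker D_N=V^+\oplus V^-$, and
put
\[
I=i\gamma\sgn(D_N),\qquad\text{where }\sgn(0)=0.
\]
Then $I^*=I$ and $I^2=1-\Pi$. The operator $\Pi$ commutes with $\gamma$ and
$D_N$, and $I$ anticommutes with both.

Being $K$-equivariant, $\Pi$ and $I$ act on sections of $S_M$, and there they
commute with $G$. They preserve compactness of supports because $N$ is
compact, and smoothness because they commute with $D_N^2$. So $\Pi$ commutes
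and $I$ anticommutes with the closure of $D_M$. As $b$ is odd,
\[
\Pi F=F\Pi,\qquad IF=-FI.
\]
The $G$-invariant unitaries $2\Pi-1$ and $\Pi+I$ preserve the inner product
\eqref{eq inner}. Hence $\Pi$ and $I$ extend to self-adjoint operators on
$\E$, and
\[
[\E,F]=[\Pi\E,F]+[(1-\Pi)\E,F].
\]

On $(1-\Pi)\E$, consider the self-adjoint operators
\[
F_s=F\cos s+I\sin s,\qquad 0\le s\le\pi/2,
\]
which are odd if $d$ is even. The operator $F_s^2-1=(F^2-1)\cos^2s$ is compact
for all $s$, and zero for $s=\pi/2$. So the second cycle is operator homotopic
to a degenerate one, and its class is zero.

The module $\Pi\E$ is the completion of
$\bigl(L^2_c(G)\otimes\Delta_\p\otimes(V^+\oplus V^-)\bigr)^K$. There $D_M$
equals $D^{V^+}\oplus(-D^{V^-})$, and if $d$ is even, the second summand
carries the opposite grading. Changing the sign of the operator, and reversing
the grading if there is one, gives the inverse of a Kasparov cycle. Therefore
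$[\Pi\E,F]=\DInd_K^G[V^+]-\DInd_K^G[V^-]$.
\end{proof}

\section{Proof of the main result}\label{sec proof}

The first assertion of Theorem \ref{thm main} is Lemma \ref{lem preq}. By
Theorem \ref{thm ind}, Theorem \ref{thm cpt} and Lemma \ref{lem red}, in that
order,
\[
Q_G(M,\omega)=\DInd_K^G\bigl(Q_K(N)\bigr)
=\sum_{\lambda}Q(N_{\lambda+\rho_c})\,c(\lambda)
=\sum_{\lambda}Q(M_{\lambda+\rho_c})\,c(\lambda).
\]
This is the second assertion. \qed

\section{The compact case}\label{sec cpt}

We prove Theorem \ref{thm cpt}, in the notation of Subsection \ref{sec red}.
Write $\kk=\kt\oplus\kr$, and accordingly $\Phi=\phi+\psi$. Give $\kr$ the
complex structure for which $\kr=\bigoplus_{\alpha>0}\C_\alpha$. The trace
norm of a real endomorphism $A$, the sum of its singular values, is denoted by
$\|A\|_1$.

\subsection{An inequality}

\begin{lemma}\label{lem ineq}
The following holds if $a$ is close enough to $\xi$. Let $x\in N$ be such that
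$\eta:=\Phi(x)$ lies in $\kt$, and $\beta:=\eta-a$ is nonzero and fixes $x$.
Then
\[
q:=\tfrac12\bigl\|\beta|_{T_xN}\bigr\|_1-\sum_{\alpha>0}|\ip{\alpha}{\beta}|
+2\ip{\eta-\xi}{\beta}>0.
\]
\end{lemma}

\begin{proof}
Consider first any $x$ with $\eta=\Phi(x)\in\kt$. Since
$d\Phi(Z_N(x))=[Z,\eta]$, the map $\Phi$ is transverse to $\kk_\eta$ at $x$.
So near $x$, the set $Y_\eta=\Phi^{-1}(\kk_\eta)$ is a submanifold, and
\begin{equation}\label{eq slice}
T_xN=T_xY_\eta\oplus\kk_\eta^\perp\cdot x\cong T_xY_\eta\oplus\kk_\eta^\perp
\end{equation}
as modules over the stabiliser $\kt_x$. Define a seminorm on $\kt_x$ by
$n_x(X)=\frac12\|X|_{T_xY_\eta}\|_1$.

If $n_x(X)=0$, then $X$ fixes all points of $Y_\eta$ near $x$. By
\eqref{eq slice} and density of $K\cdot Y$, there are points $x'\in Y_\eta$
arbitrarily near $x$ for which $\kk_{\Phi(x')}$ is a Cartan subalgebra. For
$k\in K_\eta$ near $e$, the element $\Ad(k^{-1})X$ fixes such an $x'$, and so
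lies in this subalgebra. An adjoint orbit meets a Cartan subalgebra in a
finite set, so $X$ is central in $\kk_\eta$. If moreover $x\in Y$, then $X$
fixes the connected manifold $Y$, so $X\perp\kt_1$. As $N$ is compact, only
finitely many triples $(\kt_x,\kk_\eta,n_x)$ occur. Hence there is a
$\delta>0$, independent of $x$ and $a$, such that for $X\in\kt_x$,
\begin{align}
n_x(X)&\ge\delta|\ip{\alpha}{X}| &&\text{if $\alpha$ is a root of $\kk_\eta$,}
\label{eq n1}\\
n_x(X)&\ge\delta|X| &&\text{if $x\in Y$ and $X\in\kt_1$.}\label{eq n2}
\end{align}

Now let $x$ be as in the lemma, and put $\varepsilon=a-\xi$. Let $\rho_\eta$
be half the sum of the positive roots of $\kk_\eta$. These roots satisfy
$|\ip{\alpha}{\beta}|=\ip{\alpha}{a}$, so \eqref{eq slice} gives
\begin{align*}
q&=n_x(\beta)-2\ip{\rho_\eta}{a}+2\ip{\eta-\xi}{\beta}\\
&=n_x(\beta)+2\ip{\xi'-\rho_\eta}{a'}+2\ip{\beta''+\varepsilon''}{\beta''}.
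\end{align*}
Here one prime denotes the component in the span of the roots of $\kk_\eta$,
and two primes the orthogonal component; note that $\eta'=0$. Since
$\xi=\lambda+\rho_c$ is at least $1$ on every positive coroot,
$\xi'-\rho_\eta$ is dominant for $\kk_\eta$. So is $a'$, and hence the middle
term is nonnegative. The last term is at least $-|\varepsilon|^2/2$.

If $\kk_\eta$ has a positive root $\alpha$, then \eqref{eq n1} gives
$q\ge\delta\ip{\alpha}{a}-|\varepsilon|^2/2$, which is positive for small
$\varepsilon$. Otherwise $q=n_x(\beta)+2\ip{\beta+\varepsilon}{\beta}$, which
is positive if $|\beta|>|\varepsilon|$. In the remaining case,
$0<|\beta|\le|\varepsilon|$, we have $a\ne\xi$, so $\xi\in\Phi(Y)$. Also
$\eta$ is near $\xi$, so $x\in Y$ and $\beta\in\kt_1$. Then \eqref{eq n2}
gives $q\ge(\delta-2|\varepsilon|)|\beta|>0$.
\end{proof}

We fix $a$ as in this lemma.

\subsection{A deformed operator and its model}

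Let $E=\Ext\kr^*\otimes\C_{-\lambda}$, a graded $T$-module with weights
$-\xi+\frac12\sum_{\alpha>0}\pm\alpha$. By Weyl's formula, the graded
character of $V_\mu\otimes E$ is $\sum_w\det(w)e^{w(\mu+\rho_c)-\xi}$. Its
constant term is $1$ if $\mu=\lambda$, and $0$ otherwise. So the multiplicity
of $V_\lambda$ in $Q_K(N)$ is the index of the Dirac operator $D$ on
\[
\HH=L^2(N,S\hot E)^T.
\]
This index may be computed with any $T$-invariant metric and Clifford
connection. We choose a metric adapted to $P$. (If $P$ is empty, take
$f=\phi-a$, $U=\emptyset$ and $\HH'=0$ below.)

Near $P$, the zeroes of $\psi$ lie in $Y$, where $\phi-a\in\kt_1$. So a cutoff
function yields a $T$-invariant map $f\colon N\to\kt$ that equals $\phi-a$
wherever $\psi=0$, and equals the $\kt_1$-component of $\phi-a$ near $P$. Near
$P$, the map $y=(f,\psi)$ takes values in $W:=\kt_1\oplus\kr$. The identity
$\nu(u,X_N)=\ip{d\Phi(u)}{X}$ gives a $\nu$-orthogonal decomposition into
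three summands,
\[
TN|_P=H\oplus(\kt_1\cdot P\oplus H')\oplus\kr\cdot P.
\]
The first two add up to $TY|_P$, and $H'$ is an invariant Lagrangian
complement to the orbit directions $\kt_1\cdot P$ in the second. The
derivative $dy$ identifies $H'$ with $\kt_1$, and $\kr\cdot P$ with $\kr$.
Extend the complex structures of $H$ and $\kr$ to $J$ on $TN|_P$, by letting
$JX_N\in H'$ correspond to $X\in\kt_1$. By the same identity, $J$ is
compatible: $\nu(JX_N,X_N)$ equals $|X|^2$ for $X\in\kt_1$, and
$\ip{\alpha}{a}|X|^2$ for $X\in\C_\alpha$.

Let $\pi$ be an equivariant retraction of a neighbourhood of $P$ onto $P$,
with fibres tangent to $H'\oplus\kr\cdot P$ along $P$. Then $(\pi,y)$
identifies a smaller neighbourhood $U$ with the product of $P$ and a ball in
$W$. Give $P\times W$ the metric for which $H$, the directions $\kt_1$ of the
diagonal action, and $W$ are orthogonal, with their given inner products. Its
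volume form is a product. After shrinking $U$, extend this metric from $U$ to
a $T$-invariant metric on $N$. Along $P$, the structure $J$ is orthogonal.
Since $U$ retracts onto $P$, we obtain an isomorphism of equivariant Clifford
modules
\[
(S\hot E)|_U\cong\pi^*S_P\hot\Sigma,\qquad
\Sigma:=\Ext(\kt_1\otimes\C)\hot\Ext\kr\hot\Ext\kr^*.
\]

For $z\in\kr$, let $\hcl(z)=\iota_z+\iota_z^*$ act on $E$. It is odd and
self-adjoint, with square $|z|^2$. Let $v$ be the vector field
$v(x)=f(x)_N(x)$. For $t\ge1$, the operator
\[
D_t=D+t^3\,i\cl(v)+t^2\,\hcl(\psi)\quad\text{on }\HH
\]
has the same index as $D$.

Take an orthonormal basis $(w_j)$ of $W$ adapted to $\kt_1$ and the root
planes, with coordinates $y_j$, and put $\cl_j=\cl(\partial_j)$. Let
$(\hcl_j,t_j)$ be $(i\cl((w_j)_N),t^3)$ if $w_j\in\kt_1$, and
$(\hcl(w_j),t^2)$ if $w_j\in\kr$. The $\cl_j$ and $\hcl_j$ are constant,
anticommuting operators on $\Sigma$. The model for $D_t$ is
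\[
D_t'=D_P\hot1+1\hot B_t\quad\text{on }\HH'=L^2(P\times W,S_P\hot\Sigma)^T,
\]
where $B_t=\sum_j(\cl_j\partial_j+t_jy_j\hcl_j)$. On $U$, the terms of $D_t$
and $D_t'$ that depend on $t$ agree. So do their first order parts, except for
derivatives along orbits, which have order zero on invariant sections. Fix a
real, invariant $\chi\in C_c^\infty(U)$ equal to $1$ on $P$. Multiplication by
$\chi$ maps each of $\HH$ and $\HH'$ to the other, and
\begin{equation}\label{eq comm}
D_t\chi-\chi D_t'\ \text{ is bounded and independent of $t$.}
\end{equation}

\begin{lemma}\label{lem model}
The closure of $D_t'$ is self-adjoint, with compact resolvent and index
$Q(N_\xi)$. For large $t$, one has $(D_t')^2+t^4\chi^2\ge t^3$.
\end{lemma}

\begin{proof}
We have $(D_t')^2=D_P^2+B_t^2$, and
\[
B_t^2=\sum_j\bigl(-\partial_j^2+t_j^2y_j^2+t_j\cl_j\hcl_j\bigr)
\ge t^4|y|^2-t^3\dim W.
\]
This gives the inequality, as $|y|^2+\chi^2$ has a positive lower bound. The
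harmonic oscillator $B_t^2$ has finite-dimensional eigenspaces, and
eigenvalues tending to infinity. On each corresponding summand of $\HH'$, the
operator $D_t'$ is a symmetric elliptic operator on the compact orbifold
$P/T$. So its closure is self-adjoint with compact resolvent, and its kernel
is $(\ker D_P\hot\ker B_t)^T$.

It remains to see that $\ker B_t$ is an even line on which $T$ acts trivially.
The $\cl_j\hcl_j$ are commuting self-adjoint involutions. Their joint
eigenspaces are permuted transitively by the $\cl_j$, and are lines since
$\dim\Sigma=2^{\dim W}$. So $\ker B_t$ is spanned by
$e^{-\sum t_jy_j^2/2}\sigma$, where $\cl_j\hcl_j\sigma=-\sigma$ for all $j$.
We find $\sigma$ factor by factor. On $\Ext(\kt_1\otimes\C)$, with
$e_j=w_j\wedge$, we have $\cl_j=i(e_j+e_j^*)$ and $\hcl_j=i(e_j-e_j^*)$, so the
vector is $1$. On $\Ext\C_\alpha\hot\Ext\C_{-\alpha}$, the sum of the two
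relevant operators $\cl_j\hcl_j$ commutes with $T$, and maps each of the odd
lines $\C_{\pm\alpha}$ into the other. It therefore kills them, and its
eigenvector for $-2$ lies in the even part, where $T$ acts trivially.
\end{proof}

\begin{lemma}\label{lem est}
There is a $\delta>0$ such that $D_t^2+t^4\chi^2\ge\delta t^3$ on $\HH$, for
large $t$.
\end{lemma}

\begin{proof}
For an endomorphism $A$ of $T_xN$, put $\kappa(A)=\sum_k\cl(u_k)\cl(Au_k)$,
with $(u_k)$ any orthonormal basis. A basis that diagonalises $A^*A$ shows
that $\|\kappa(A)\|\le\|A\|_1$. For $X\in\kt$, the operator
$m(X)=\LL_X+\nabla_{X_N}$ is a bundle endomorphism, and $\nabla_v=m(f)$ on
invariant sections. Now $D\cl(v)+\cl(v)D=\kappa(\nabla v)-2\nabla_v$, while
$\hcl(\psi)$ anticommutes with $\cl(v)$, and with $D$ up to a bounded
operator. The Lichnerowicz formula therefore gives, as quadratic forms on
$\HH$,
\[
D_t^2=\nabla^*\nabla+t^6|v|^2+t^4|\psi|^2+t^3\Theta+O(t^2),
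\]
where $\Theta$ is the Hermitian part of $i\kappa(\nabla v)-2im(f)$.

Let $R$ be a smooth endomorphism of $TN$ with $\|R\|\le1$. For $\tau\ge0$,
integration by parts gives
\[
\tau\int_N\dv(Rv)|u|^2=-2\tau\operatorname{Re}(\nabla_{Rv}u,u)
\le\|\nabla u\|^2+\tau^2\int_N|v|^2|u|^2.
\]
Take $\tau=(t^6-t^4)^{1/2}=t^3+O(t)$, and put $h=|v|^2+|\psi|^2+\chi^2$. Then
\[
D_t^2+t^4\chi^2\ge t^3\bigl(\Theta+\dv(Rv)+th\bigr)-O(t^2).
\]
By compactness of $N$, it is enough to find $R$ such that $\Theta+\dv(Rv)>0$
wherever $h=0$. At such points, $\dv(Rv)=\tr(R\nabla v)$. The condition
$\Theta+\tr(R\nabla v)>0$ is open in the point and convex in $R$. At a given
point, an orthogonal $R$ can be chosen with $\tr(R\nabla v)=\|\nabla v\|_1$.
By a partition of unity, it thus suffices to show that
\begin{equation}\label{eq point}
\Theta+\|\nabla v\|_1>0\quad\text{at every $x$ with $h(x)=0$.}
\end{equation}

At such a point, $\eta=\Phi(x)$ lies in $\kt$, and $\beta=f(x)=\eta-a$ fixes
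$x$. It is nonzero because $x\notin P$. We have $\nabla v=A+A'$, where $A$ is
the skew-symmetric action of $\beta$ on $T_xN$, and $A'u=(df(u))_N(x)$. Since
$T$ is abelian and $f$ is invariant, $AA'=A'A=0$. So $A$ and $A'$ act on
orthogonal summands, and $\|\nabla v\|_1=\|A\|_1+\|A'\|_1$.

The endomorphism $m(\beta)$ is the action of $\beta$ on $S_x\hot E$. By
\eqref{eq Kostant}, $\beta$ acts on the determinant line $L_x$ by
$2i\ip{\eta}{\beta}$, and hence on $S_x$ by
$\frac14\kappa(A)+i\ip{\eta}{\beta}$. So $\Theta_x$ is the Hermitian part of
\[
i\kappa(A')+\tfrac i2\kappa(A)+2\ip{\eta}{\beta}-2i\beta|_E.
\]
The eigenvalues of the last term are
$-2\ip{\xi}{\beta}+\sum_{\alpha>0}\pm\ip{\alpha}{\beta}$. Consequently
\[
\Theta_x+\|\nabla v\|_1\ge\tfrac12\|A\|_1+2\ip{\eta-\xi}{\beta}
-\sum_{\alpha>0}|\ip{\alpha}{\beta}|=q,
\]
and \eqref{eq point} follows from Lemma \ref{lem ineq}.
\end{proof}

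\subsection{Comparison of the indices}

\begin{proof}[Proof of Theorem \ref{thm cpt}]
Reverse the grading on $\HH'$, and consider the odd self-adjoint operator
\[
\mathbb{D}_t=\begin{pmatrix}D_t&t^2\chi\\ t^2\chi&-D_t'\end{pmatrix}
\quad\text{on }\HH\oplus\HH'.
\]
Its diagonal part has compact resolvent and the rest is bounded, so its index
is $\ind D_t-\ind D_t'$. The diagonal entries of $\mathbb{D}_t^2$ are
$D_t^2+t^4\chi^2$ and $(D_t')^2+t^4\chi^2$. By Lemmas \ref{lem model} and
\ref{lem est}, they are at least a positive constant times $t^3$. The other
entries are $t^2(D_t\chi-\chi D_t')$ and its adjoint, which are $O(t^2)$ by
\eqref{eq comm}. So $\mathbb{D}_t$ is invertible for large $t$. The
multiplicity of $V_\lambda$ in $Q_K(N)$ is therefore
$\ind D_t=\ind D_t'=Q(N_\xi)$.
\end{proof}

\end{document}
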